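\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Theorem}[2]{\medskip\noindent{\bf #1. \ }{\sl #2}\medskip}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\R{{\mathbb R}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\half{{\textstyle\frac12}}

\begin{document}

\noindent{\LARGE\bf Cylindrical wormholes with vacuum ends}

\bigskip

\begin{quote}\small
It is shown that two Levi-Civita asymptotic regions can be joined into a
stationary cylindrical wormhole without violating the null energy condition
if and only if both mass parameters are positive. The masses may be
arbitrarily small. The wormholes are causally geodesically complete and can
be made to obey the dominant and strong energy conditions. The source can be
a smooth finite layer with exact vacuum outside. It can also be a perfect
fluid with $p=w\rho$, for any $0<w\le1$, carrying an azimuthal magnetic
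field, and in this case exact solutions are given. The criterion extends to
rotating vacuum asymptotics: each end must attract light. A no-go theorem
shows that one flat or string end already excludes a second end of infinite
volume, and that the admissible Levi-Civita wormholes necessarily contain
closed timelike curves.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A traversable wormhole in a globally hyperbolic, asymptotically flat
space-time needs matter that violates the null energy condition (NEC)
\cite{FSW}. Stringlike wormholes lie outside the scope of this theorem.
Bronnikov and Lemos \cite{BL} found static, cylindrically symmetric
solutions with ordinary sources in which the circular radius $r$ has a
minimum. They also proved that a static wormhole with a flat or string
asymptotic on each side must contain negative energy density. Simeone
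\cite{Sim} extended this restriction to a class of static thin-shell
wormholes with Levi-Civita asymptotics.

Rotation has been the main route explored since then; see \cite{BSW} for a
review. It gives throats easily, but the resulting space-times are often
singular \cite{BKL} or, like the solutions of \cite{AA}, do not approach
vacuum far from the throat. Attempts to attach flat exteriors through thin
shells failed for vacuum and scalar interiors \cite{BKL,BK16}. Success was
later reported for fluid interiors \cite{BK19,BBS}, but these models violate
the NEC on one shell, as explained in Sec.\,\ref{s-nogo}.

Flatness, however, is exceptional in cylindrical symmetry. The field outside
a massive static cylinder is the Levi-Civita metric
\begin{gather}
 ds^2=dx^2-x^{2k_t}dt^2+x^{2k_z}dz^2+{\cal C}^2x^{2k_\phi}d\phi^2,
 \label{LC}\\
 (k_t,k_z,k_\phi)=\frac{(m,\ m^2-m,\ 1-m)}{1-m+m^2}. \notag
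\end{gather}
Here ${\cal C}$ is the conicity and $m$ is the mass parameter, equal in weak
fields to $2G$ times the mass per unit length. The radius $r$ grows without
bound if $m<1$, and $m=0$ gives the flat and string asymptotics. We ask
which pairs of vacuum fields can be the two ends of a regular wormhole made
of ordinary matter.

We take the general stationary, cylindrically symmetric metric with timelike
symmetry orbits,
\begin{equation}
 ds^2=dx^2+h_{ab}(x)\,dy^ady^b,\qquad y^a=(t,z,\phi),\qquad x_-<x<x_+ .
 \label{ds}
\end{equation}
The matrix $h$ is Lorentzian and of class $C^2$, and all its off-diagonal
entries are allowed. No causality condition is imposed. We write
$D=\sqrt{-\det h}$; a constant factor in $D$ is immaterial.

\Theorem{Definition 1}{The side $x\to x_\pm$ of the space-time (\ref{ds}) is
called open if the volume integral $\int D\,dx$ diverges there.}

Our main result is the following. The precise meaning of an end is given in
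Definition 2 below.

\Theorem{Theorem}{Let $m_+,m_-<1$. A space-time (\ref{ds}) that obeys the NEC
and has Levi-Civita ends with mass parameters $m_\pm$ exists if and only if
$m_+>0$ and $m_->0$. Every such space-time is causally geodesically complete
and has a closed timelike curve through each point. For any $0<m_\pm<1$ there
are examples of both of the following kinds, obeying the dominant and strong
energy conditions (DEC and SEC):

{\rm(i)} smooth space-times that are exactly (\ref{LC}), with any prescribed
conicities ${\cal C}_\pm$, on the two sides of a finite layer;

{\rm(ii)} exact solutions for a perfectly conducting fluid with $p=w\rho$ and
an azimuthal magnetic field, for any prescribed $0<w\le1$.}

In these examples $r\to\infty$ on both sides, so they are wormholes in the
sense of \cite{BL}. Each end is static, but the two static frames move
relative to each other {\it along the cylinder}. This motion is absent from
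the metrics used in \cite{BL,Sim,BKL,AA,BK16,BK19,BBS}. Its causal effect
resembles that of moving wormhole mouths \cite{MTY} and moving cosmic strings
\cite{Gott}. The restrictions are derived from the Raychaudhuri equation, as
in \cite{FSW}, and from a radial monotonicity property of the kind used by
Menotti and Seminara in $2+1$ dimensions \cite{MS}.

Sec.\,2 contains the field equations and the necessary conditions, Sec.\,3
the constructions, and Sec.\,4 a short discussion. The Theorem is the
combination of Propositions 1--4.

\section{Stationary wormholes: geometry and energy conditions}

\subsection{Basic equations}

We use the signature $(-+++)$ and write the Einstein equations as
$G_{\mu\nu}=\varkappa T_{\mu\nu}$, with $\varkappa=8\pi G$. Let $u$ be the
harmonic coordinate, $dx=D\,du$, and let a dot denote $d/du$. Put
\begin{gather}
 P=\half h^{-1}\dot h,\qquad Q=(\tr P)I-P, \notag\\
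 F=\half\big[(\tr P)^2-\tr P^2\big]=\tfrac14(\tr Q)^2-\half\tr Q^2 .
 \label{PQF}
\end{gather}
Then $P/D$ is the extrinsic curvature of the surfaces $x={\rm const}$, and
$\tr P=dD/dx$. The Gauss--Codazzi equations give
\[
 D^2R^a_b=-\dot P^a_b,\qquad R_{xa}=0,\qquad D^2G_{xx}=F .
\]

It is convenient to use an orthonormal triad $\vartheta^A=E^A_a\,dy^a$ that
is parallel along the $x$ lines. Thus $h=E^T\eta E$, with
$\eta=\diag(-1,1,1)$, and $\dot E=EP$. Since $P$ commutes with itself, the
triad matrix $EPE^{-1}$ has the derivative $E\dot PE^{-1}$. From now on $P$
and $Q$ denote the triad matrices, and the equations become
\begin{gather}
 \dot E=PE, \label{E}\\
 \varkappa D^2\,T=\dot Q+F\,(dx^2-\eta). \label{T}
\end{gather}
We use $\eta$ to identify bilinear forms with linear maps, so that
$P(v,v)=\eta(Pv,v)$. Traces and eigenvalues always refer to the map.
Conversely, {\it any\/} smooth curve of symmetric forms $P(u)$, or
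equivalently $Q(u)$, defines a regular metric through the linear equation
(\ref{E}). Its stress-energy tensor is (\ref{T}), which is conserved by the
Bianchi identity.

A null vector has the form $v+s\,\partial_x$, where $v$ is a causal triad
vector and $s^2=-\eta(v,v)$. Hence the NEC reads
\begin{equation}
 \dot Q(v,v)-2F\,\eta(v,v)\ge0\qquad\mbox{for all causal }v. \label{NEC}
\end{equation}
In particular,
\begin{equation}
 \dot P(\ell,\ell)\le0\qquad\mbox{for all null triad vectors }\ell.
 \label{mono}
\end{equation}

A geodesic has conserved momenta $q_a$. Let $\pi$ be the triad vector
corresponding to $h^{ab}q_b$, and let $N=-\eta(\pi,\pi)$. Then
\begin{equation}
 \dot\pi=-P\pi,\qquad \dot N=2P(\pi,\pi),\qquad
 \Big(\frac{dx}{d\lambda}\Big)^2=N-\epsilon,\qquad
 \frac{d^2x}{d\lambda^2}=\frac12\frac{dN}{dx}=\frac{P(\pi,\pi)}{D},
 \label{geo}
\end{equation}
where $\epsilon=0$ for null and $\epsilon=1$ for timelike geodesics.

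\subsection{Asymptotic conditions}

By (\ref{T}), vacuum means that $P$ is constant and $F=0$. This suggests the
following definition.

\Theorem{Definition 2}{The side $u\to\pm\infty$ is a vacuum end if $P$ tends
to a limit $P_\pm$ with $\pm\tr P_\pm>0$ and $F(P_\pm)=0$. Its type is the
matrix $K=P_\pm/\tr P_\pm$, taken up to Lorentz transformations. The end is
attractive if $K(\ell,\ell)<0$ for some null $\ell$.}

Every type satisfies $\tr K=\tr K^2=1$. A vacuum end is open, since $D$ grows
exponentially with $|u|$.

The definition allows matter that extends to infinity. Suppose that on an
open side the frame components of $T$ are integrable with the weight $D\,dx$.
By (\ref{T}), $F$ and $\dot Q$ are then integrable in $u$, so $P$ has a
limit. Unless $dD/dx\to0$, the function $D$ grows linearly with $|x|$, the
range of $u$ is infinite, and $F\to0$. Such a side is therefore a vacuum end.

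By (\ref{geo}), an end is attractive if some light ray launched tangentially
to a distant cylinder bends inward. A Levi-Civita end has
$K=\diag(k_t,k_z,k_\phi)$, and it is attractive precisely when
$k_t>\min(k_z,k_\phi)$. For $m\le0$ we have $k_t\le0\le k_z,k_\phi$. For
$m>0$ we have $k_t>0$ and $k_zk_\phi\le0$. Thus
\begin{equation}
 \mbox{a Levi-Civita end is attractive}\quad\Longleftrightarrow\quad m>0 .
 \label{attr}
\end{equation}
Types with complex eigenvalues, which form the Lewis class, are always
attractive: $K$ has opposite signs on the two null directions of its
invariant timelike plane.

\subsection{Focusing and completeness}

In the rest of this section we assume that the NEC holds and that both sides
are open.

Let $N>0$ on an interval of $x$. The function $q_ay^a+\int\sqrt N\,dx$ has a
null gradient $k^\mu$, which generates a twist-free null geodesic congruence.
Its affine parameter and expansion are
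\begin{equation}
 d\lambda=\frac{D\,dx}{A},\qquad \nabla_\mu k^\mu=\frac{d\ln A}{d\lambda},
 \qquad\mbox{where}\quad A=D\sqrt N . \label{A}
\end{equation}
The Raychaudhuri equation \cite{HE}, with shear $\Sigma_{\mu\nu}$, gives
\begin{equation}
 \frac{d^2\sqrt A}{d\lambda^2}
 =-\half\big(\Sigma_{\mu\nu}\Sigma^{\mu\nu}+R_{\mu\nu}k^\mu k^\nu\big)\sqrt A
 \le0 . \label{Ray}
\end{equation}

If the interval reaches an open side, {\it the parameter $\lambda$ is
unbounded there}. Otherwise the concave function $\sqrt A$ would be bounded
above near that side, and $\int D\,dx=\int A\,d\lambda$ would converge.

Now consider a causal geodesic, followed in either direction. If $x$ stays in
a compact subinterval, the velocities $dy^a/d\lambda=h^{ab}q_b$ are bounded
and the geodesic extends indefinitely. Otherwise the one-dimensional motion
(\ref{geo}) tends monotonically to $x_+$ or $x_-$, with $N>\epsilon$. This
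takes an affine time of at least $\int dx/\sqrt N$, which has just been shown
to diverge. We have proved the following.

\Theorem{Proposition 1}{A space-time (\ref{ds}) with two open sides that
obeys the NEC is causally geodesically complete.}

\subsection{A no-go theorem}\label{s-nogo}

Call a constant covector $q\ne0$ {\it globally causal\/} if $N\ge0$ for all
$x$. We first show that for such a covector
\begin{equation}
 \mbox{the form $P$ vanishes on the plane $\pi^\perp$ for all $x$.}
 \label{rigid}
\end{equation}

{\it Case $N\not\equiv0$.} Take a maximal interval on which $N>0$. Suppose it
ends at an interior point $x_0$. Since $N\ge0$, we have $N=O((x-x_0)^2)$, so
$\lambda$ is unbounded near $x_0$ while $A\to0$. This is impossible for a
positive concave function on a half-line. The interval is therefore
$(x_-,x_+)$, and $\lambda$ covers $\R$. A positive concave function on $\R$
is constant, so the expansion vanishes, and by (\ref{Ray}) so does the shear.
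The Killing vectors annihilated by $q$ span $\pi^\perp$. They are orthogonal
to $k^\mu$ and commute with it, so they are the deviation vectors of the
congruence. Their scalar products are thus constant, which is (\ref{rigid}).

{\it Case $N\equiv0$.} Now $P(\pi,\pi)=0$, and differentiation gives
$\dot P(\pi,\pi)=2\eta(P\pi,P\pi)$. The left side is nonpositive by
(\ref{mono}). The right side is nonnegative because $P\pi$ is orthogonal to
the null vector $\pi$. Hence $P\pi=\mu\pi$, and $\pi$ is proportional to a
constant null vector $\ell$. Complete it to a constant basis $(\ell,e,n)$,
with $n$ null, $\eta(\ell,n)=-1$, and $e$ a unit vector orthogonal to both.
In this basis $P$ is triangular with diagonal $(\mu,\nu,\mu)$, where
$\nu=P(e,e)$, so $F=\mu^2+2\mu\nu$. Taking $v=\ell+\eps n$ in (\ref{NEC}) and
letting $\eps\to0^+$, we find
\[
 \dot\mu+\dot\nu\le2\mu^2+4\mu\nu .
\]
In this case define $A>0$ by $\dot A=(\mu+\nu)A$, and again put
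$d\lambda=D\,dx/A$. Using $\dot D=(2\mu+\nu)D$, we obtain
\[
 \frac{d}{du}\,\frac{d\sqrt A}{d\lambda}
 =\frac{A^{3/2}}{2D^2}\Big[\dot\mu+\dot\nu+\tfrac32(\mu+\nu)^2
   -2(\mu+\nu)(2\mu+\nu)\Big]
 \le-\frac{A^{3/2}}{4D^2}\,(\mu-\nu)^2 .
\]
As before, $\lambda$ covers $\R$ and $A$ is constant. Hence $\mu=\nu=0$, and
(\ref{rigid}) holds in this case too.

Suppose now that one side is a vacuum end of type $K$. Normalize $\pi$ in the
Euclidean norm and pass to a convergent subsequence at this end. By
(\ref{rigid}), $K$ vanishes on the plane orthogonal to some nonzero causal
vector. If this vector were null, the eigenvalues of $K$ would be
$(\half,0,\half)$, contradicting $\tr K^2=1$. So it is timelike, and in its
rest frame $K_{ij}=0$ and $\tr K^2=1-2\sum_iK_{0i}^2$. Therefore
\begin{equation}
 \mbox{a globally causal covector can exist only if } K=\diag(1,0,0).
 \label{Rindler}
\end{equation}
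This is the Rindler type $m=1$, which is attractive. We draw two consequences
from (\ref{Rindler}).

First, suppose the end is not attractive, and place it at $u\to-\infty$. Then
$P_-(\ell,\ell)\le0$ for all null $\ell$, and (\ref{mono}) gives
$P(\ell,\ell)\le0$ for all $u$. Compare an arbitrary vector
$\pi=(\pi^0,\vec\pi)$ with $\ell=(\pm|\vec\pi|,\vec\pi)$, the sign being that
of $\pi^0$. In Euclidean norms,
\[
 \dot N=2P(\pi,\pi)\le2P(\pi-\ell,\pi+\ell)\le6\|P\|\,|N| .
\]
By Gronwall's inequality, a negative $N$ stays negative as $u$ increases.
Equivalently, a covector that is causal at $x_1$ is causal at all $x<x_1$.
Choose normalized covectors that are causal at points $x_j\to x_+$. Any limit
point of them is globally causal, which contradicts (\ref{Rindler}). The end
must therefore be attractive.

Second, suppose $K\ne\diag(1,0,0)$. Regard the future timelike cones of all
the metrics $h(x)$ as subsets of one space $\R^3$ of Killing vectors. The
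convex cone they generate is all of $\R^3$, since otherwise a supporting
plane would define a globally causal covector. So there are finitely many
Killing vectors $v_i$, with $v_i$ future timelike at some $x_i$, whose
nonnegative combinations fill $\R^3$. Given two events, take a future
timelike curve that starts at the first, visits every $x_i$, and ends at the
$x$ value of the second. Write the remaining mismatch in $y^a$ as
$\sum\tau_iv_i$ with $\tau_i\ge0$. Inserting the segment $\tau_iv_i$ at each
$x_i$ removes the mismatch. Thus we obtain the no-go theorem:

\Theorem{Proposition 2}{Let the space-time (\ref{ds}) obey the NEC, with a
vacuum end on one side and the other side open. Then the vacuum end is
attractive. Unless it is of Rindler type, any event can be reached from any
event by a future-directed timelike curve.}

With (\ref{attr}), this excludes $m\le0$. Compared with the theorem of
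\cite{BL}, it needs no staticity and only one flat or string end, and it
yields a violation of the NEC.

Proposition 2 remains true with finitely many thin shells. At a shell the NEC
says that the jump $[Q](v,v)$ is nonnegative for causal $v$. Then
$P(\ell,\ell)$ and $d(A^2)/du=-2D^2Q(\pi,\pi)$ jump downward, and so does
$\mu+\nu$ in the case $N\equiv0$. If a function $N\ge0$ vanishes on a shell,
then $[\dot N]\le0$ forces both one-sided derivatives to vanish. Each step of
the proof is therefore preserved.

This conflicts with the models with flat exteriors in \cite{BK19,BBS}. There
the shells were tested through the ordinary eigenvalues of the matrix of
covariant triad components $S_{AB}$, which are not Lorentz invariant. The
null vectors $e_t\pm e_\phi$ require $S_{tt}+S_{\phi\phi}\ge2|S_{t\phi}|$, or
$a+c\ge2|d|$ in the notation of those papers. For both models,
Eqs.\,(52) and (59)--(62) of \cite{BBS}, with the value of $d$ stated there
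for the shell $\Sigma_-$, give $a+c<2|d|$ on that shell.

\section{Wormholes without exotic matter}

\subsection{A finite layer between two vacuum regions}

We now prove the converse of Proposition 2. Let $K_+$ and $K_-$ be attractive
types. We look for a curve $Q(u)$ joining
\[
 Q_-=K_--\eta\quad\mbox{to}\quad Q_+=\eta-K_+,
\]
which correspond to $P_\pm=\pm K_\pm$.

After a rotation, we may assume that $\alpha=-K_-(\ell,\ell)>0$ and
$\beta=-K_+(n,n)>0$ for two null vectors with $\eta(\ell,n)=-1$. Boost $K_-$
and $K_+$ oppositely in the $(\ell,n)$ plane, so that both these components
are multiplied by $\e^{2\chi}$. As $\chi\to\infty$,
\[
 \e^{-2\chi}(Q_+-Q_-)\ \to\ \alpha\,n\otimes n+\beta\,\ell\otimes\ell .
\]
In a suitable orthonormal triad the limit has the covariant components
$\sqrt{\alpha\beta}\,\diag(1,1,0)$. Its eigenvalues are distinct, and its
value of $F$ is $-\alpha\beta$. So we can fix $\chi$ so large that every form
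$\Delta$ sufficiently close to $Q_+-Q_-$ has, in some orthonormal triad, the
covariant components $\diag(d_0,d_1,d_2)$ with
\begin{equation}
 d_0>0,\quad d_0+d_1>0,\quad d_0+d_2>0,\quad d_0+d_1+d_2>0,\quad F(\Delta)<0 .
 \label{d}
\end{equation}
Here $F$ is regarded as the quadratic function of $Q$ given in (\ref{PQF}).

By continuity there are unit timelike vectors $v_\pm$ with
$K_\pm(v_\pm,v_\pm)<0$. Put
\[
 Q_1=Q_-+\eps\,v_-\otimes v_-,\qquad Q_2=Q_+-\eps\,v_+\otimes v_+ .
\]
We have $F(Q_\pm)=0$ and $dF=\tr(P\,dQ)$. Hence for small $\eps>0$ the
function $F$ is positive on the segments $(Q_-,Q_1]$ and $[Q_2,Q_+)$, and
$\Delta=Q_2-Q_1$ satisfies (\ref{d}). On the segment $[Q_1,Q_2]$,
\[
 F(Q_1+s\Delta)=(1-s)F(Q_1)+sF(Q_2)-s(1-s)F(\Delta)>0 .
\]

Let $Q(u)$ run monotonically along the broken line $Q_-Q_1Q_2Q_+$. We choose
it constant outside a finite range of $u$, with all derivatives vanishing at
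the vertices, so that it is smooth. For $F\ge0$, the term $F(dx^2-\eta)$ in
(\ref{T}) has density $F$ and pressures $(F,-F,-F)$, so it obeys the DEC and
SEC. On the first and last segments the other term, $\dot Q$, is dust, and
the sum obeys both conditions. On the middle segment $\dot Q=\dot s\Delta$
with $\dot s\ge0$, and
\[
 \varkappa D^2(\rho,\ p_x,\ p_1,\ p_2)
 =(F+\dot sd_0,\ \ F,\ \ \dot sd_1-F,\ \ \dot sd_2-F).
\]
By (\ref{d}), the quantities $\rho\pm p_x$, $\rho+p_i$ and
$\rho+p_x+p_1+p_2$ are nonnegative. The remaining requirement $\rho\ge p_i$
is $2F\ge\dot s(d_i-d_0)$. It holds if the segment is traversed slowly,
because $F$ has a positive minimum there.

For Levi-Civita types with $0<m_\pm<1$ we have $k_z<0<k_t$. We can then take
$\ell$ and $n$ in the $(t,z)$ plane, and let $v_\pm$ be the static observers
of the two ends. All matrices leave the $\phi$ direction invariant, so $h$ is
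the sum of a $(t,z)$ block and $r^2d\phi^2$. After a constant linear change
of $t$ and $z$, each end is exactly (\ref{LC}).

It remains to adjust the conicities. Rescaling $r$ by $\Lambda_1$ and the
whole metric by $\Lambda_2^2$ multiplies ${\cal C}_\pm$ by
$\Lambda_1\Lambda_2^{1-k_\phi^\pm}$. This gives any pair of values if
$k_\phi^+\ne k_\phi^-$. If the two exponents are equal, note that
$r/D^{k_\phi}={\cal C}_\pm$ in the ends, where $dD/dx=\pm1$. The logarithmic
derivative of this ratio is $P^\phi_\phi-k_\phi\tr P$. It equals
$-\half\eps(1-k_\phi)$ at $Q_1$ and $+\half\eps(1-k_\phi)$ at $Q_2$. Letting
$Q(u)$ pause at one of these points preserves the energy conditions and
gives any ratio ${\cal C}_+/{\cal C}_-$. The result is:

\Theorem{Proposition 3}{Any two attractive types are the ends of a smooth
space-time (\ref{ds}) that obeys the DEC and SEC and is exactly vacuum
outside a finite layer. For Levi-Civita types with $0<m_\pm<1$, the two
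exteriors can be taken to be (\ref{LC}) with any conicities
${\cal C}_\pm>0$.}

Together with Proposition 2, this settles the question for all vacuum types,
rotating ones included. Two types can be joined without violating the NEC if
and only if both are attractive.

\subsection{A magnetized perfect fluid}

The layer just built has no prescribed equation of state. We now join the
same Levi-Civita types using standard matter. Fix $0<m_\pm<1$ and $0<w\le1$,
and put $\delta_\pm=k_t^\pm-k_z^\pm>0$. Boost the two types along $z$ with
rapidities $\pm\chi_\pm$, where $\delta_\pm\sinh2\chi_\pm=2j$ and $j\ge0$. As
linear maps in the triad $(e_t,e_z,e_\phi)$, they become
\[
 K_\pm=\begin{pmatrix}
  \half(1-k_\phi^\pm)+\zeta_\pm&\mp j&0\\
  \pm j&\half(1-k_\phi^\pm)-\zeta_\pm&0\\
  0&0&k_\phi^\pm\end{pmatrix},
 \qquad \zeta_\pm=\sqrt{j^2+\delta_\pm^2/4}.
\]
Their mean is diagonal, $\half(K_++K_-)=\diag(a,b,c)$, with
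\[
 a+b+c=1,\qquad c=\half(k_\phi^++k_\phi^-)\in(0,1),\qquad
 a=\half(1-c+\zeta_++\zeta_-).
\]
At $j=0$ we have $a=\half(k_t^++k_t^-)<1$, and $a$ increases without bound
with $j$. We can therefore choose $j$ so that
\begin{equation}
 a=1+\frac{(1-c)(1-w)}{2w}. \label{a}
\end{equation}
Define positive constants $\omega$ and $\sigma$ by
\begin{equation}
 \omega^2=-(ab+bc+ca)=(a-1)(a+c)+c^2,\qquad \sigma=\frac{2\omega^2}{a+c},
 \label{om}
\end{equation}
and take
\begin{equation}
 P(u)=\half(K_+-K_-)+\diag(a,b,c)\tanh\sigma u,\qquad u\in\R . \label{tanh}
\end{equation}
Then $P\to\pm K_\pm$ as $u\to\pm\infty$. With arbitrary lengths $L$ and
$r_0$,
\[
 D=L\,(\cosh\sigma u)^{1/\sigma},\qquad
 r=r_0\,\e^{(k_\phi^+-k_\phi^-)u/2}\,(\cosh\sigma u)^{c/\sigma}.
\]
The radius has a single minimum and tends to infinity on both sides.

The function $F$ is a quadratic polynomial in $\tanh\sigma u$. It vanishes at
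$\pm1$ and has the leading coefficient $-\omega^2$, so
$F=\omega^2/\cosh^2\sigma u$. Writing
$\Theta=(\varkappa D^2\cosh^2\sigma u)^{-1}$, we find from (\ref{T}) and
(\ref{om}) that $T$ is diagonal, with
\[
 T_{tt}=[\omega^2+\sigma(a-1)]\,\Theta,\qquad
 T_{xx}=T_{zz}=\omega^2\Theta,\qquad
 T_{\phi\phi}=[\sigma(1-c)-\omega^2]\,\Theta .
\]
A perfect fluid with velocity $e_t$ and an azimuthal magnetic field $B$ has
\[
 T_{tt}=\rho+\frac{B^2}{8\pi},\qquad T_{xx}=T_{zz}=p+\frac{B^2}{8\pi},\qquad
 T_{\phi\phi}=p-\frac{B^2}{8\pi}.
\]
The two tensors agree for
\begin{equation}
 p=\half\sigma(1-c)\,\Theta,\qquad
 \rho=p+\sigma(a-1)\,\Theta=\frac pw,\qquad
 \frac{B^2}{8\pi}=\half\sigma(a+2c-1)\,\Theta, \label{fluid}
\end{equation}
where (\ref{a}) has been used. All three quantities are positive.

The other equations of ideal magnetohydrodynamics also hold. The Maxwell form
$B(u)\,dx\wedge\vartheta^z$ is closed, since the coefficients of
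$\vartheta^z$ depend only on $u$. It has no electric part in the fluid frame,
and its divergence defines the conserved current carried by the fluid.
Particle number is conserved because the flow is tangent to the symmetry
orbits. The Euler equation with the Lorentz force follows from the Bianchi
identity. The fluid and the field each obey the DEC and SEC, and the amount
of matter per unit coordinate length, $\int D\,T_{tt}\,dx$, is finite.

The metric itself approaches (\ref{LC}) at each end. To see this we use
Levinson's theorem \cite{CL}: if a constant matrix $M$ has distinct real
eigenvalues $\lambda_i$ with eigenvectors $v_i$, and $R(u)$ is integrable at
infinity, then $\dot f=(M+R)f$ has solutions $(v_i+o(1))\e^{\lambda_iu}$. It
applies to the $(t,z)$ block of (\ref{E}), since $P-P_\pm$ decays
exponentially. As $|x|\propto\e^{|u|}$ asymptotically, a constant linear
change of $t$ and $z$ at each end gives the orthonormal frame of (\ref{LC})
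up to relative errors $o(1)$. We have thus proved:

\Theorem{Proposition 4}{For any $0<m_\pm<1$ and $0<w\le1$,
Eqs.\,(\ref{E}), (\ref{tanh}) and (\ref{fluid}) give an analytic wormhole
solution of the Einstein equations with an ideal magnetized fluid, $p=w\rho$.
Its ends are asymptotically Levi-Civita, with mass parameters $m_\pm$.}

\subsection{Some explicit solutions}

Let $m_+=m_-=m$, so that $c=k_\phi$, $j=\omega$ and
$\zeta_\pm=\half(a-b)$. Eq.\,(\ref{E}) has elementary solutions if
$\sigma=\half(a-b)$. By (\ref{om}), this holds for
\[
 a=\tfrac14\Big(3-c+\sqrt{9+18c-23c^2}\Big),
\]
which exceeds 1 for every $0<c<1$ and so determines $w$ through (\ref{a}).
Put $C=\cosh\sigma u$, $\tau=\tanh\sigma u$ and $\delta=k_t-k_z$. Using
$\omega^2=\sigma^2-\delta^2/4$, one checks that the $(t,z)$ block of
(\ref{E}) is solved by the two columns
\[
 C^{(1-c)/(2\sigma)}\,\e^{\pm\delta u/2}
 \begin{pmatrix}\omega\\ \sigma\tau\mp\delta/2\end{pmatrix}.
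\]
The metric is
\begin{align}
 ds^2={}&L^2C^{2/\sigma}du^2+r_0^2\,C^{2c/\sigma}d\phi^2 \notag\\
 &+C^{(1-c)/\sigma}\Big\{\frac\delta2\Big[(\delta-2\sigma\tau)\,
   \e^{\delta u}dt^2+(\delta+2\sigma\tau)\,\e^{-\delta u}dz^2\Big] \notag\\
 &\hspace{7em}-\frac{\sigma^2}{C^2}
   \big(\e^{\delta u/2}dt+\e^{-\delta u/2}dz\big)^2\Big\}. \label{explicit}
\end{align}
The form in braces has the constant determinant $-\delta^2\omega^2$, so the
metric is regular for all $u$. The static time is $t$ at $u\to+\infty$ and
$z$ at $u\to-\infty$. There is one such wormhole for every $0<m<1$, and
$w\to1/5$ as $m\to0$. Magnetized radiation, $w=1/3$, corresponds to
\[
 c=\half,\qquad a=\tfrac32,\qquad \sigma=\omega^2=\tfrac54,\qquad
 \delta=\tfrac{\sqrt5}2,\qquad m=\tfrac{\sqrt5-1}2 .
\]

The magnetic field can be dropped if other vacuum ends are accepted. For
$1/5<w<1$ put
\[
 b=c=-\frac{1-w}{5w-1},\qquad a=1-2c,\qquad
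 P=\begin{pmatrix}a\tau&-\omega&0\\ \omega&b\tau&0\\ 0&0&c\tau\end{pmatrix},
\]
with $\omega$ and $\sigma$ from (\ref{om}). Then $\omega^2=c(3c-2)>0$,
Eq.\,(\ref{a}) holds, and (\ref{fluid}) gives $B=0$. The third direction now
contracts outward and is naturally called $z$. This is a differentially
rotating perfect fluid with two vacuum ends, complete by Proposition 1. The
eigenvalues of the $2\times2$ block of $K_\pm$ are
$\half[1-c\pm\sqrt{(1-c)(1+3c)}\,]$. The ends are therefore locally
Levi-Civita for $w>1/2$ and of the Lewis class for $w<1/2$.

\section{Concluding remarks}

The obstruction found by Bronnikov and Lemos lies exactly at a threshold. An
end of zero or negative mass cannot lead to a second open side without
violating the NEC. Two ends with any masses $0<m_\pm<1$ can be joined by a
magnetized fluid obeying all the standard energy conditions. In the symmetric
solutions with fixed $w$, the rapidity of each end relative to the fluid
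satisfies $\sinh2\chi\simeq1/m$ for small $m$. It thus diverges as the flat
case is approached.

These wormholes necessarily violate chronology. In (\ref{explicit}) the
azimuthal circles are spacelike everywhere, so the usual test by the sign of
$g_{\phi\phi}$ does not reveal this. Far from the throat, signals can travel
along the cylinder with an arbitrarily large speed in the static coordinates
of either end. Since the two static frames are in relative motion, a trip out
through one end and back through the other can close in time.

Two questions remain open. The stability of the solutions has not been
examined. For ends other than (\ref{LC}), Proposition 3 prescribes the local
geometry but not which Killing vector has closed orbits at each end, and it
would be of interest to control this as well.

\end{document}
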